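\documentclass[10pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm,algorithmic,enumerate}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\algorithmicrequire}{\textbf{Input:}}

\begin{document}

\title{A Sampling Framework for Confidence Sets No Larger Than the Best Ball in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Many tasks in statistics and machine learning ask for a small region that carries a prescribed share of an unknown distribution. We study this problem for arbitrary distributions on $\mathbb{R}^d$: find a set of probability at least $\delta$ whose volume is competitive with the smallest ball of probability $\delta+\gamma$. The best previous polynomial time algorithm, due to Gao, Shan, Srinivas and Vijayaraghavan, loses a factor $\exp(d^{1/2+o(1)})$ in volume for constant $\delta$ and $\gamma$. We remove this loss. Using a selection step that resembles Ding's Uniform-Adaptive Sampling for the minimum enclosing ball with outliers, we obtain an algorithm that runs in $\poly(d,1/\gamma)$ time and loses only $e^{O(1/\gamma)}$. A second stage yields, in polynomial time for every fixed $\gamma$, a set whose volume is at most that of the best ball. Both results extend to unions of $k$ balls. We also show that, in the statistical query model, polynomial dependence on $1/\gamma$ cannot be combined with a loss independent of $\gamma$.
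\end{abstract}

\section{Introduction}

Finding a {\em minimum volume set} of a given probability is a basic problem in statistics~\cite{polonik,scott}. Such a set is the multivariate analogue of a shortest confidence interval. It is used in support estimation and anomaly detection~\cite{scholkopf,tax}, robust estimation of location~\cite{rousseeuw}, and conformal prediction~\cite{lei}. For an arbitrary distribution, no algorithm can compete with all measurable sets, so one competes with a fixed family. The most basic family consists of the Euclidean balls.

Even this case is difficult in high dimensions. The probability outside the best ball may be placed adversarially, and nothing is assumed about the probability inside it. Moreover, volume is very sensitive to error: a factor $1+\epsilon$ in the radius becomes a factor of about $e^{\epsilon d}$ in the volume. The approximation schemes for the {\em minimum enclosing ball (MEB) with outliers} problem~\cite{bhi,ding} take time exponential in $1/\epsilon$. In polynomial time they therefore lose a factor $\exp(\tilde{O}(d/\log d))$ in volume.

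\subsection{Our Contributions}

Gao, Shan, Srinivas and Vijayaraghavan~\cite{gao} formulated the following problem. Given samples from a distribution on $\mathbb{R}^d$, output any set of probability at least $\delta$, and compare its volume with the smallest ball of probability $\delta+\gamma$. For constant $\delta$ and $\gamma$, they achieved the volume ratio $\exp(d^{1/2+o(1)})$, which to our knowledge is the best bound so far. They also proved that the ratio $\exp(d^{1-\epsilon})$ is NP-hard for every $\epsilon>0$ if the output must itself be a ball. For general outputs this leaves an open question: \textbf{must the volume ratio of a polynomial time algorithm grow with the dimension?} We show that it need not, and that the ratio can even be $1$.

\begin{center}
\begin{tabular}{l@{\quad}l@{\quad}l@{\quad}l}
\hline
 & Volume ratio & Time & Output\\
\hline
Core-sets~\cite{bhi,ding} & $\exp(\tilde{O}(d/\log d))$ & polynomial for fixed $\delta,\gamma$ & a ball\\
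Gao {\em et al.}~\cite{gao} & $\exp(d^{1/2+o(1)}/(\gamma\delta))$ & polynomial & an ellipsoid\\
Theorem~\ref{the-const} & $e^{O(1/\gamma)}$ & $\poly(d,1/\gamma)$ & $O(d+1/\gamma)$ ellipsoids\\
Theorem~\ref{the-one} & $1$ & $(2d)^{\poly(1/\gamma)}$ & a semialgebraic set\\
\hline
\end{tabular}
\end{center}

Our selection step resembles the {\em Uniform-Adaptive Sampling} of Ding~\cite{ding}: take a uniform sample, rank it by distance to the current solution, and select at random one of the farthest points. In~\cite{ding} a selection helps only if it is an inlier, and about $2/\epsilon$ selections in a row must help. For volume we need $\epsilon\approx 1/d$, so this success probability is exponentially small.

We combine our selection step with two techniques. The ``\textbf{Cover-or-Discard Lemma}'' makes both outcomes useful. If the farthest points are often inliers, then many points fit into an ellipsoid of small volume, and we keep that ellipsoid. Otherwise the selected point is probably an outlier, and we discard it. A wrong selection now costs a single point, so the number of rounds no longer affects the success probability. The ``\textbf{Majorant Lemma}'' bounds a spherical cap from above by a low-degree polynomial, with a small relative error in measure. It lets a linear program cut the resulting region down to the volume of the best ball.

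Both algorithms also compete with unions of $k$ balls (Theorem~\ref{the-union}), for which the previous ratio was again $\exp(d^{1/2+o(1)})$~\cite{gao}. Our outputs are more complicated than a single ellipsoid, but membership can be tested within the stated time bounds. Finally, Theorem~\ref{the-lower} gives evidence that the ratio in Theorem~\ref{the-const} and the exponent in Theorem~\ref{the-one} both have to depend on $\gamma$. This lower bound is for the statistical query model only.

\subsection{Related Work}

\textbf{Minimum volume sets.} The statistical theory for families of bounded VC dimension appears in~\cite{polonik,scott}. Steinwart {\em et al.}~\cite{steinwart} viewed the problem as classification against the uniform measure, as our second stage does. The closest work is~\cite{gao}, from which we borrow the idea of stretching a ball along the top principal directions of the data. That paper obtains a constant ratio when the points inside the best ball are nearly isotropic; we make no such assumption. A later paper~\cite{gao2} competes with well-conditioned ellipsoids, with a ratio exponential in $d$.

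\textbf{MEB with outliers.} B\u{a}doiu {\em et al.}~\cite{bhi} and B\u{a}doiu and Clarkson~\cite{bc} showed that repeatedly adding a far point gives a core-set whose size does not depend on $d$. Ding~\cite{ding} implemented this step by sampling in the presence of outliers. His Sandwich Lemma then compares the candidate solutions on a sample. These works approximate the radius and do not consider the volume.

\textbf{List-decodable mean estimation.} Here the inliers may be a minority, but they are assumed to have bounded covariance~\cite{csv}. Our distance for ranking the points, and the bias-variance split in its analysis, come from the filter of Diakonikolas {\em et al.}~\cite{sift}. The new step is to replace their covariance assumption by a gain in volume.

\textbf{Polynomial approximation.} One-sided polynomial approximations of halfspaces were constructed in~\cite{dgjsv}, and the Majorant Lemma is a relative-error variant of that construction. Fitting a polynomial by linear programming and then choosing a threshold is a standard method in agnostic and reliable learning~\cite{kkms,kt}.

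\section{Definitions and Preliminaries}

We write $\mathbb{B}(c,r)$ for the closed ball with center $c$ and radius $r$, and $v(r)$ for its volume. The orthogonal projection of $x$ onto a subspace $H$ is $x_H$. Samples are multisets, and the {\em mass} of a set in a sample is the fraction of the sample that it contains. We count arithmetic operations on real numbers, and treat eigendecomposition and linear programming as polynomial time primitives.

\begin{definition}[Volume Ratio~\cite{gao}]
\label{def-ratio}
Let $\delta,\gamma>0$ with $\delta+\gamma\leq 1$. For a Borel probability distribution $\D$ on $\mathbb{R}^d$, let $B^*$ be a smallest ball with $\D(B^*)\geq\delta+\gamma$. An algorithm has volume ratio $\rho$ if, for every $\D$, it takes independent samples from $\D$ and with probability at least $0.99$ outputs a set $S$ with $\D(S)\geq\delta$ and $\vol(S)\leq\rho\cdot\vol(B^*)$.
\end{definition}

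The competitive ratio reported in~\cite{gao} is $\rho^{1/d}$.

To compare candidates on a sample we use \textbf{uniform convergence}~\cite{behw,lls}, in place of the Sandwich Lemma of~\cite{ding}. For a family of VC dimension $h$, a sample of size $O((h+\log\frac{1}{\beta})/\epsilon^2)$ estimates the probabilities of all its sets within $\epsilon$, with probability $1-\beta$. The sets $\{p\geq 0\}$, where $p$ ranges over an $h$-dimensional space of functions, have VC dimension at most $h$. Unions of $J$ ellipsoids, with single points allowed as ellipsoids, have VC dimension $O(Jd^2\log(2J))$. Taking complements, or unions or intersections with one fixed set, does not increase these bounds.

\subsection{A Closer Look at the Greedy Step}

Let $z$ be the current center and $c$ the optimal one. Write $c-z=tu$, where $u$ is a unit vector; take $u=0$ if $c=z$. Since $\|x-c\|^2=\|x-z\|^2-2t\langle x-z,u\rangle+t^2$, completing the square in $t$ gives
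\begin{equation}
\|x-z\|^2\leq\|x-c\|^2+\langle x-z,u\rangle^2\qquad\text{for every }x. \label{for-greedy}
\end{equation}
Thus an inlier that is far from $z$ has a long component along the line to $c$. This is why selecting a far inlier is useful in~\cite{bc,ding}. We will sum (\ref{for-greedy}) over all the inliers. The total error is then controlled by the variance of the data in the single direction $u$.

\section{Two Key Lemmas for Controlling the Volume}

We state the two lemmas here and prove them in Sections~\ref{sec-proof1} and~\ref{sec-proof2}. Fix a sample $P$ of $n$ points and integers $q\geq1$ and $\kappa\geq0$, and put $\lambda_0=2\kappa+4$. Scale the space so that the target radius is $\sqrt d$, and let $V=v(\sqrt d)$.

Let $A\subseteq P$ be the set of points still under consideration. Let $\mu$ be its mean ($\mu=0$ if $A=\emptyset$), and let
\[
\Sigma=\frac1n\sum_{x\in A}(x-\mu)(x-\mu)^\top
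\]
have eigenvalues $\lambda_1\geq\lambda_2\geq\cdots$ and orthonormal eigenvectors $e_1,e_2,\ldots$. Put $H=\mathrm{span}(e_1,\ldots,e_q)$, $L=H^\perp$ and $\lambda=\lambda_{q+1}$. If $d\leq q$, put $H=\mathbb{R}^d$ and $\lambda=0$.

Our candidate ellipsoids take their center from the mean in $L$ and from a single point $y\in A$ in $H$:
\[
f_y(x)=\|(x-\mu)_L\|^2+\tfrac18\|(x-y)_H\|^2,\qquad E(y,s)=\{x\mid f_y(x)\leq s\}.
\]
The semi-axes are $\sqrt s$ in $L$ and $\sqrt{8s}$ in $H$, so
\begin{equation}
\vol(E(y,s))\leq 8^{q/2}(s/d)^{d/2}\,V\leq 8^{q/2}e^{(s-d)/2}\,V. \label{for-vol}
\end{equation}
Let $\alpha(y,s)=|A\cap E(y,s)|/n$. For $y\in A$ and $s\in\{1,\ldots,d\}$, we call $E(y,s)$ \textbf{cheap} if
\begin{equation}
\alpha(y,s)\geq\max\Big\{\frac1{2d},\ e^{\kappa+(s-d)/2}\Big\}. \label{for-cheap}
\end{equation}

When $\lambda>0$, we rank the points of $A$ by their squared distance $\tau(x)=\sum_{i\leq q}\langle x-\mu,e_i\rangle^2/\lambda_i$ from the current center. These values sum to $nq$. Sort them as $\tau_1\geq\cdots\geq\tau_{|A|}$ and put $\tau_{|A|+1}=0$. The \textbf{adaptive selection} chooses a number $t$ with probability $t(\tau_t-\tau_{t+1})/(nq)$, and then a uniformly random point among the $t$ farthest. This resembles the step of~\cite{ding} with a random cutoff. It selects each point $x$ with probability $\tau(x)/(nq)$.

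\begin{lemma}[Cover-or-Discard Lemma]
\label{lem-cod}
Let $B$ be any ball of radius at most $\sqrt d$ with $A\cap B\neq\emptyset$.
\begin{enumerate}[(i)]
\item If $\lambda\geq\lambda_0$ and no cheap ellipsoid exists, then the adaptive selection returns a point of $B$ with probability at most $5/q$.
\item If $\lambda<\lambda_0$, then for some $y\in A$ the ellipsoid $E(y,d+q\lambda_0)$ misses at most $n/q$ points of $A\cap B$.
\end{enumerate}
\end{lemma}

Lemma~\ref{lem-cod} will give a region that holds almost all inliers and is only a constant factor too large. The main part of this region is a union of spheres, and a ball meets each sphere in a cap. We cannot search over all caps, but we can optimize over polynomials. Let $\omega$ be uniform on the unit sphere of $\mathbb{R}^N$. A {\em cap} is a set $\{\omega\mid\langle\omega,u\rangle\geq t\}$ with $\|u\|=1$ and $t\in\mathbb{R}$; it may be empty or the whole sphere. It is important below that the degree depends only polylogarithmically on $1/\eta$.

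\begin{lemma}[Majorant Lemma]
\label{lem-maj}
For $k\geq1$ and $\epsilon,\eta\in(0,1/2)$, there are integers $N_0=O(\log\frac k\eta)$ and $m=O(k^4\epsilon^{-2}\log^3\frac k\eta)$ with the following property. If $N\geq N_0$ and $\Omega$ is a union of $k$ caps, then some polynomial $p$ of degree at most $m$ satisfies $p\geq\one_\Omega$ on the sphere, and
\[
\E[p(\omega)]\leq(1+\epsilon)\Pr(\omega\in\Omega)+\eta,\qquad \E[p(\omega)^2]\leq3.
\]
\end{lemma}

\subsection{Proof of Lemma~\ref{lem-cod}}
\label{sec-proof1}

Let $c$ be the center of $B$ and $I=A\cap B$. Let $u\in L$ be the unit vector along $(c-\mu)_L$, or $u=0$ if that vector vanishes. Define
\[
a(x)=\langle x-\mu,u\rangle^2,\qquad h(x)=\|(x-c)_H\|^2.
\]
Because $u\in L$, we have
\begin{equation}
\sum_{x\in A}a(x)\leq n\lambda. \label{for-a}
\end{equation}
Choose $y\in I$ to minimize $h$. For every $x\in I$, the triangle inequality gives $\|(x-y)_H\|^2\leq4h(x)$. Also, (\ref{for-greedy}) applied inside $L$ gives $\|(x-\mu)_L\|^2\leq\|(x-c)_L\|^2+a(x)\leq d-h(x)+a(x)$. Hence
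\begin{equation}
f_y(x)\leq d+a(x)-\tfrac12h(x)\qquad\text{for all }x\in I. \label{for-key}
\end{equation}
In words, an inlier that is far away in $H$ lies deep inside the candidate ellipsoid, up to the error $a(x)$.

If $\lambda<\lambda_0$, then by (\ref{for-a}) at most $n/q$ points have $a(x)>q\lambda_0$. So (\ref{for-key}) proves (ii).

Now assume the hypotheses of (i). Since (\ref{for-cheap}) fails for every $s\in\{1,\ldots,d\}$, and $\alpha(y,s)\leq1$,
\[
\sum_{s=1}^d\alpha(y,s)\leq\frac12+\sum_{j\geq0}\min\{1,e^{\kappa-j/2}\}\leq\frac12+2\kappa+\frac1{1-e^{-1/2}}\leq\lambda_0.
\]
Each $x\in A$ belongs to at least $\max\{0,d-f_y(x)\}$ of the ellipsoids $E(y,1),\ldots,E(y,d)$. Together with (\ref{for-a}) and (\ref{for-key}), this yields
\begin{equation}
\sum_{x\in I}h(x)\leq2\sum_{x\in A}a(x)+2\sum_{x\in A}\max\{0,d-f_y(x)\}\leq2n\lambda+2n\lambda_0\leq4n\lambda. \label{for-h}
\end{equation}

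Let $T=\sum_{i\leq q}\lambda_i^{-1/2}e_ie_i^\top$, so that $\tau(x)=\|T(x-\mu)\|^2$ and $T\Sigma T$ is the projection onto $H$. Let $\mu_I$ be the mean of $I$. Then
\[
\sum_{x\in I}\tau(x)=\sum_{x\in I}\|T(x-\mu_I)\|^2+|I|\cdot\|T(\mu_I-\mu)\|^2.
\]
The mean minimizes a sum of squared distances. So the first term is at most $\sum_{x\in I}\|T(x-c)\|^2\leq\sum_{x\in I}h(x)/\lambda$, which is at most $4n$ by (\ref{for-h}). For the second term, every unit vector $w$ satisfies
\[
|I|\cdot\langle T(\mu_I-\mu),w\rangle^2\leq\sum_{x\in I}\langle T(x-\mu),w\rangle^2\leq n\,w^\top T\Sigma Tw\leq n.
\]
Therefore $\sum_{x\in I}\tau(x)\leq5n$, and the selection probability is at most $5n/(nq)$. \qed

\subsection{Proof of Lemma~\ref{lem-maj}}
\label{sec-proof2}

Write the caps as $\{X_i\geq t_i\}$, where $X_i=\sqrt N\langle\omega,u_i\rangle$. Each $X_i$ is symmetric and has density $g(x)\propto(1-x^2/N)^{(N-3)/2}$. Its even moments are at most those of a standard normal variable. In particular, $\E[X_i^{2j}]\leq(2j)^j$ and $\Pr(X_i\geq t)\leq e^{-t^2/2}$ for $t\geq0$. Set
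\[
\beta=\frac{\eta}{6k},\qquad T_0=1+\sqrt{2\ln(1/\beta)},\qquad w=\frac{\epsilon}{e^8kT_0},\qquad N_0=\lceil2(T_0+1)^2\rceil.
\]
If some $t_i\leq-T_0$, then $\Pr(\Omega)\geq1-\beta$ and $p=1$ works. Otherwise let $t_i'=\min\{t_i,T_0\}$ and $\Omega^+=\bigcup_i\{X_i\geq t_i'-w\}$.

\textbf{Enlarging the caps.} If $t_i>T_0$, then $\Pr(X_i\geq t_i'-w)\leq\beta$. Suppose instead that $|t_i|\leq T_0$. For $|x|\leq T_0+1$ we have $x^2\leq N/2$, and so $|(\ln g)'(x)|\leq2|x|\leq4T_0$. Thus $g$ varies by a factor of at most $e^8$ on $[t_i-w,\,t_i+1/T_0]$, and
\[
\Pr(t_i-w\leq X_i<t_i)\leq e^8wT_0\Pr(t_i\leq X_i\leq t_i+1/T_0)\leq\frac\epsilon k\Pr(\Omega).
\]
Summing over $i$ gives
\begin{equation}
\Pr(\Omega^+)\leq(1+\epsilon)\Pr(\Omega)+k\beta. \label{for-plus}
\end{equation}

\textbf{The polynomial.} We use two standard facts (see~\cite{dgjsv}). First, there is a constant $C_0\geq1$ such that, for all $w',\beta\in(0,1/2)$, some polynomial $\phi$ of degree at most $C_0\ln(1/\beta)/w'$ satisfies
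\[
0\leq\phi\leq1\text{ on }[-1,1],\qquad\phi\geq1-\beta\text{ on }[0,1],\qquad\phi\leq\beta\text{ on }[-1,-w'].
\]
(Apply Jackson's theorem to a ramp, and compose with a majority polynomial.) Second, a polynomial of degree at most $m_0$ that is bounded by $1$ on $[-1,1]$ is bounded by $(2|x|)^{m_0}$ for $|x|\geq1$.

Let $T=192C_0k\ln(1/\beta)/w$, and note that $T\geq T_0$. Take $\phi$ for $w'=w/(2T)$. Its degree is at most $m_0=\lceil2C_0T\ln(1/\beta)/w\rceil$. Put $m=2km_0$. Then $32m\leq T^2$ and $2^{-m}\leq\beta$, and $m$ has the claimed size. Define
\[
p_0=1-\prod_{i=1}^k\Big(1-\phi\Big(\frac{X_i-t_i'}{2T}\Big)\Big),\qquad Z=\sum_{i=1}^k\Big(\frac{2X_i}T\Big)^m,\qquad p=p_0+\beta+Z.
\]
Let $G=\max_i|X_i|$. If $G\leq T$, all arguments of $\phi$ lie in $[-1,1]$. Then $0\leq p_0\leq1$, with $p_0\geq1-\beta$ on $\Omega$ and $p_0\leq k\beta$ outside $\Omega^+$. If $G>T$, all arguments are at most $G/T$ in absolute value. Then $|1-p_0|\leq(2G/T)^{km_0}\leq Z$ and $Z\geq1$, so $1\leq p\leq\beta+3Z$. In both cases,
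\begin{equation}
\one_\Omega\leq p\leq\one_{\Omega^+}+(k+1)\beta+3Z. \label{for-p}
\end{equation}
The moment bound gives $\E[(2X_i/T)^{2m}]\leq(8m/T^2)^m\leq4^{-m}$. Hence $\E[Z]\leq\E[Z^2]^{1/2}\leq k\beta$. By (\ref{for-plus}) and (\ref{for-p}), $\E[p]\leq(1+\epsilon)\Pr(\Omega)+6k\beta$, as required. Since $k\beta\leq1/12$, we also get $\E[p^2]\leq2(7/6)^2+18/144\leq3$. \qed

\section{Polynomial Time Algorithms for Confidence Sets}

We first obtain a ratio independent of the dimension in Section~\ref{sec-const}, and then reduce it to $1$ in Section~\ref{sec-one}.

\subsection{A Dimension-free Volume Ratio}
\label{sec-const}

Algorithm~\ref{alg-cover} applies Lemma~\ref{lem-cod} repeatedly. It takes a guess $R$ for the radius; we explain below how to find one.

\begin{algorithm}[ht]
\caption{Covering by Adaptive Selection}
\label{alg-cover}
\begin{algorithmic}[1]
\REQUIRE A sample $P$ of $n$ points, a radius $R>0$, and integers $q\geq1$, $\kappa\geq0$.
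\STATE Rescale so that $R=\sqrt d$. Let $A=P$ and $W_0=W_1=\emptyset$.
\STATE Repeat the following while $\lambda\geq\lambda_0$, recomputing $\mu,H,L,\lambda$ after each change of $A$:
\begin{enumerate}[(1)]
\item If a cheap ellipsoid exists, add one to $W_0$ and remove its points from $A$.
\item Otherwise, make an adaptive selection and discard the selected point from $A$.
\end{enumerate}
\STATE Fix the current $A,\mu,H,L$. While some $E(y,d+q\lambda_0)$ with $y\in A$ contains at least $n/q$ points of $A\setminus W_1$, add it to $W_1$.
\STATE Output $W=W_0\cup W_1$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem-container}
Algorithm~\ref{alg-cover} runs in $\poly(n,d,q)$ time. The set $W_0$ consists of at most $2d$ ellipsoids and $W_1$ of at most $q$ ellipsoids. Their total volumes $M_0$ and $M$ satisfy
\[
M_0\leq8^{q/2}e^{-\kappa}v(R),\qquad M\leq q\,8^{q/2}e^{q\lambda_0/2}v(R).
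\]
For any ball $B$ of radius at most $R$ that is fixed before the selections, with probability at least $1-e^{-2n/q^2}$, at most $8n/q$ points of $P\cap B$ lie outside $W$.
\end{lemma}
\begin{proof}
Each round of Step 2 removes a point and examines at most $nd$ ellipsoids, which gives the running time. The fractions $\alpha(y,s)$ removed by the cheap ellipsoids sum to at most $1$. By (\ref{for-vol}) and (\ref{for-cheap}), each fraction is at least $1/(2d)$, and its ellipsoid has volume at most $8^{q/2}e^{-\kappa}\alpha(y,s)v(R)$. This proves the bounds for $W_0$. Step 3 adds at most $q$ ellipsoids, so the bound on $M$ follows from (\ref{for-vol}).

There are at most $n$ selections. Given the past, each one discards a point of $B$ with probability at most $5/q$, by Lemma~\ref{lem-cod}(i). By the Azuma--Hoeffding inequality, at most $6n/q$ points of $B$ are discarded, except with probability $e^{-2n/q^2}$. By Lemma~\ref{lem-cod}(ii), some ellipsoid available in Step 3 misses at most $n/q$ of the remaining points of $B$. When Step 3 ends, this ellipsoid contains fewer than $n/q$ points of $A\setminus W_1$. The three losses add up to at most $8n/q$.
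\qed\end{proof}

\textbf{The first stage.} Both of our algorithms begin as follows. Let $q=\lceil64/\gamma\rceil$ and draw a sample $P$ of size $n=\poly(d,q)$. By uniform convergence we may assume that, for every union $W$ of at most $2d+q$ ellipsoids, the masses of $W$ and $B^*\setminus W$ in $P$ are within $\gamma/8$ of their probabilities. In particular, $B^*$ has mass at least $\delta+7\gamma/8$.

If a single location has mass at least $\delta+\gamma/2$, we output it; it has probability at least $\delta$ and volume $0$. Otherwise we run Algorithm~\ref{alg-cover} for every guess
\[
R=\tfrac12\Delta(1+1/d)^i,\qquad 0\leq i\leq d,
\]
where $\Delta$ ranges over the positive distances between points of $P$. Volumes obtained from different guesses are compared in the original units.

Let $R_0$ be the radius of the MEB of $P\cap B^*$. It is positive, is at most the radius of $B^*$, and lies between half the diameter of $P\cap B^*$ and that diameter. So some guess satisfies $R_0\leq R\leq(1+1/d)R_0$. We fix one and call it the \textbf{right guess}. Apply Lemma~\ref{lem-container} to this MEB. For a large enough $n$, with overall probability at least $0.995$, the right guess satisfies
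\begin{equation}
v(R)\leq e\cdot\vol(B^*),\qquad|(P\cap B^*)\setminus W|\leq\gamma n/8,\qquad\D(B^*\setminus W)\leq\gamma/4. \label{for-right}
\end{equation}

\begin{theorem}
\label{the-const}
There is an algorithm with volume ratio $e^{O(1/\gamma)}$ whose running time and sample size are $\poly(d,1/\gamma)$. It outputs a union of $O(d+1/\gamma)$ ellipsoids.
\end{theorem}
\begin{proof}
Run the first stage with $\kappa=0$. Among the guesses for which $W$ has mass at least $\delta+\gamma/2$ in $P$, output the set $W$ with the smallest $M_0+M$. It satisfies $\D(W)\geq\delta$ by uniform convergence. By (\ref{for-right}), the right guess has mass at least $\delta+3\gamma/4$, so it takes part in the comparison. Since $\lambda_0=4$, Lemma~\ref{lem-container} shows that it has $M_0+M\leq e^{O(q)}\vol(B^*)$.
\qed\end{proof}

\subsection{Improvement on the Volume}
\label{sec-one}

We now run the first stage with $\kappa=2q$, and set
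\[
\epsilon=\gamma/16,\qquad\eta=e^{-4q^2},\qquad\zeta=\min\{\eta,\ \epsilon/(12d)\}.
\]
Here $\lambda_0=4q+4$ and $q\geq64/\gamma$. For the right guess, Lemma~\ref{lem-container} and (\ref{for-right}) give $M_0\leq e^{-q/2}\vol(B^*)$ and $M\leq e^{3q^2}\vol(B^*)$. Consequently,
\begin{equation}
M_0+5\eta M\leq\frac\gamma4\vol(B^*). \label{for-small}
\end{equation}
So we can keep all of $W_0$, and only need to trim $W_1$. The ellipsoids of $W_1$ share the same $\mu$, $H$ and $L$. Thus $W_1$ is invariant under the rotations of $L$ about $\mu_L$.

\textbf{Cells.} Let $m$ and $N_0$ be given by Lemma~\ref{lem-maj} with $k=1$. We work in the units $R=\sqrt d$ and use the eigenvectors as coordinate axes.

Suppose first that $\dim L\geq N_0$. Write each point as $x=x_H+\mu_L+r\omega$, where $r\geq0$ and $\omega\in L$ is a unit vector (a fixed one if $r=0$). Place a grid of side $\zeta$ on the coordinates $(x_H,r)$. A \textbf{cell} consists of the points of $W_1$ whose coordinates lie in one grid cube. Let $\F$ be the space of functions on $W_1$ that, on each cell, equal a polynomial in $\omega$ of degree at most $m$. If $\dim L<N_0$, place the grid on all $d$ coordinates instead, and let $\F$ consist of the functions that are constant on each cell.

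In both cases the grid has $O(q^2)$ coordinates, and $W_1$ consists of at most $q$ ellipsoids of diameter $O(\sqrt{d+q^2})$. Listing grid cubes and monomials therefore gives a spanning set of $\F$ of size $(2d)^{\poly(1/\gamma)}$.

Moreover, \textbf{each cell has volume at most $\zeta M$}. Indeed, it lies in a slab of width $\zeta$ orthogonal to $e_1$. Every ellipsoid of $W_1$ has a semi-axis of length at least $\sqrt{8d}$ along $e_1$, and one coordinate of a uniform point of the unit ball has density at most $\sqrt d$. So the slab contains at most a $\zeta$ fraction of each ellipsoid.

\begin{lemma}
\label{lem-pstar}
For the right guess, there is $p^*\in\F$ such that $p^*\geq\one_{B^*}$ on $W_1$, and
\[
\int_{W_1}p^*\leq(1+\epsilon)^2\vol(B^*)+\eta M,\qquad\int_{W_1}(p^*)^2\leq3M.
\]
\end{lemma}
\begin{proof}
Let $B^*=\mathbb{B}(c,R^*)$, and note that $R^*\geq R/2$. A grid cube has diameter at most $\zeta'=\zeta\sqrt{d+1}$, and $2\zeta'\leq\epsilon R^*/(2d)$. Hence $B^+=\mathbb{B}(c,R^*+2\zeta')$ has volume at most $(1+\epsilon)\vol(B^*)$. If $\dim L<N_0$, let $p^*$ be the indicator of the cells that meet $B^*$. These cells lie in $B^+$, and the lemma follows.

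Otherwise, fix a cell and the coordinates $(\xi,r)$ of one of its points. Define
\[
\Omega=\{\omega\mid\|\xi+\mu_L+r\omega-c\|\leq R^*+\zeta'\}.
\]
This is a cap, because the squared distance is an affine function of the unit vector $\omega$. Any point of the cell with direction $\omega$ is within $\zeta'$ of $\xi+\mu_L+r\omega$. So the points of $B^*$ in the cell have directions in $\Omega$, and the points of the cell with directions in $\Omega$ lie in $B^+$.

On this cell, let $p^*$ be the polynomial of Lemma~\ref{lem-maj} for $\Omega$. The cell is rotation invariant, so the direction of a uniform point in it is uniform. The integral of $p^*$ over the cell is therefore at most $1+\epsilon$ times the volume of its intersection with $B^+$, plus $\eta$ times its own volume. The integral of $(p^*)^2$ is at most three times its volume. Summing over the cells completes the proof.
\qed\end{proof}

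\textbf{Estimating volumes.} Choose an ellipsoid of $W_1$ with probability proportional to its volume, and draw a uniform point $Y$ from it. Keep $Y$ only if it lies in no earlier ellipsoid of $W_1$. After $n'$ independent trials, put
\[
\mathcal{I}(p)=\frac M{n'}\sum_{Y\text{ kept}}p(Y).
\]
This is an unbiased estimate of $\int_{W_1}p$, with variance at most $\frac M{n'}\int_{W_1}p^2$. If $W_1=\emptyset$, we put $\mathcal{I}=0$. Algorithm~\ref{alg-trim} uses this estimate as its objective.

\begin{algorithm}[ht]
\caption{Trimming the Region of One Guess}
\label{alg-trim}
\begin{algorithmic}[1]
\REQUIRE The sets $W_0,W_1$, the space $\F$, and a sample size $n'$.
\STATE Draw a fresh sample $P'$ of $n'$ points from $\D$, and make the $n'$ trials that define $\mathcal{I}$.
\STATE Solve the following linear program in $p\in\F$ and in $z_x$ for $x\in P'\cap(W_1\setminus W_0)$, and abandon the guess if it is infeasible. Minimize $\mathcal{I}(p)$ subject to $p(Y)\geq0$ for all kept $Y$, and
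\[
0\leq z_x\leq\min\{1,p(x)\},\qquad|P'\cap W_0|+\sum_xz_x\geq(\delta+\gamma/8)n'.
\]
\STATE Round the solution by Lemma~\ref{lem-round} to a set $S'\subseteq W_1$.
\STATE Return $S=W_0\cup S'$ and the estimate $U=M_0+\mathcal{I}(\one_{S'})+\eta M$.
\end{algorithmic}
\end{algorithm}

Call a set {\em simple} if it has the form $\{x\in W_1\mid p(x)\geq0\}$ for some $p\in\F$. Every cell is simple.

\begin{lemma}
\label{lem-round}
From a feasible solution $(p,z)$ in Step 2, we can compute in polynomial time a simple set $S'$ such that $W_0\cup S'$ has mass at least $\delta+\gamma/8$ in $P'$, and $\mathcal{I}(\one_{S'})\leq\mathcal{I}(p)+\max_\Gamma\mathcal{I}(\one_\Gamma)$, where $\Gamma$ ranges over the cells.
\end{lemma}
\begin{proof}
In each cell $\Gamma$, consider the set $\{x\in\Gamma\mid p(x)\geq\theta\}$ for a uniform threshold $\theta\in(0,1]$. A data point $x$ is included with probability at least $z_x$, and a kept point $Y$ with probability at most $p(Y)$. Thus the mass requirement holds in expectation, and the expected estimated volume is at most $\mathcal{I}(p)$.

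In each cell, at most $2n'+1$ thresholds behave differently on the two samples. Write a second linear program that chooses a distribution over these thresholds in each cell. It minimizes the expected estimated volume subject to the expected mass requirement. Its value is at most $\mathcal{I}(p)$. Apart from nonnegativity, it has one equation per cell and one more constraint. So an optimal vertex uses a single threshold in every cell except at most one. Include that exceptional cell entirely. The resulting set has both required properties. It is simple, because $\F$ allows a separate polynomial on each cell.
\qed\end{proof}

\begin{theorem}
\label{the-one}
There is an algorithm with volume ratio $1$ whose running time and sample size are $(2d)^{\poly(1/\gamma)}$.
\end{theorem}
\begin{proof}
Run Algorithm~\ref{alg-trim} for every guess, and output the set $S$ with the smallest $U$. Condition on a successful first stage, which fixes $W_0$, $W_1$ and $\F$ for every guess. For a suitable $n'=(2d)^{\poly(1/\gamma)}$, the following all hold with probability at least $0.995$.
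\begin{enumerate}[(a)]
\item For every guess and every simple $S'$, the mass of $W_0\cup S'$ in $P'$ is within $\gamma/8$ of its probability, and $|\mathcal{I}(\one_{S'})-\vol(S')|\leq\eta M$. This follows from uniform convergence and a union bound over the guesses.
\item For the right guess, $B^*\cap W$ has mass at least $\delta+5\gamma/8$ in $P'$. This follows from (\ref{for-right}) and Hoeffding's inequality.
\item For the right guess, $\mathcal{I}(p^*)\leq\int_{W_1}p^*+\eta M$. By Lemma~\ref{lem-pstar} and Chebyshev's inequality, this fails with probability at most $3/(n'\eta^2)$.
\end{enumerate}
By (a) and Lemma~\ref{lem-round}, every returned set has $\D(S)\geq\delta$ and $\vol(S)\leq U$. It remains to show that the right guess returns $U\leq\vol(B^*)$.

Take $p=(1-\gamma/2)p^*$ and $z_x=(1-\gamma/2)\one_{B^*}(x)$. This solution is feasible by (b), since $(1-\gamma/2)(\delta+5\gamma/8)\geq\delta+\gamma/8$. By (c) and Lemma~\ref{lem-pstar}, its value is at most $(1-\gamma/2)(1+\epsilon)^2\vol(B^*)+2\eta M$. By (a), every cell has $\mathcal{I}(\one_\Gamma)\leq\zeta M+\eta M\leq2\eta M$. Lemma~\ref{lem-round} and (\ref{for-small}) now give
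\[
U\leq M_0+5\eta M+\Big(1-\frac\gamma2\Big)(1+\epsilon)^2\vol(B^*)\leq\Big(\frac\gamma4+1-\frac{5\gamma}{16}\Big)\vol(B^*)\leq\vol(B^*).
\]
There are at most $n^2(d+1)$ guesses, and all linear programs have size $(2d)^{\poly(1/\gamma)}$. This gives the running time.
\qed\end{proof}

\begin{remark}
The ratio $1$ is optimal up to the slack in coverage. If $\D$ is uniform on a ball, every valid output has volume at least $\frac{\delta}{\delta+\gamma}\vol(B^*)$.
\end{remark}

\section{The Extension: Unions of Balls}

Algorithm~\ref{alg-cover} never refers to a particular ball, and Lemma~\ref{lem-maj} allows several caps. So the same algorithms compete with a union of balls. The balls may overlap and may have different radii.

\begin{theorem}
\label{the-union}
Let $C^*$ be any fixed union of $k$ balls with $\D(C^*)\geq\delta+\gamma$. With probability at least $0.99$, a set $S$ with $\D(S)\geq\delta$ can be found
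\begin{enumerate}[(i)]
\item with $\vol(S)\leq e^{O(k/\gamma)}\vol(C^*)$, in $\poly(d,k,1/\gamma)$ time;
\item with $\vol(S)\leq\vol(C^*)$, in $(2d)^{\poly(k/\gamma)}$ time.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $B_1,\ldots,B_k$ be the balls and $R^*$ their largest radius, so that $v(R^*)\leq\vol(C^*)$. Take $q=\lceil64k/\gamma\rceil$ and replace $B^*$ by $C^*$ throughout.

In the first stage, if $k$ locations together have mass at least $\delta+\gamma/2$, we output them. Otherwise let $R_0$ be the largest MEB radius among the nonempty sets $P\cap B_i$. Then $0<R_0\leq R^*$, and a right guess exists as before. Applying Lemma~\ref{lem-container} to each of these MEBs loses at most $8kn/q\leq\gamma n/8$ points in total. So (\ref{for-right}) holds, and the proof of Theorem~\ref{the-const} gives (i).

For (ii), take $\zeta=\min\{\eta,\epsilon/(12kd)\}$, and take $m$ and $N_0$ from Lemma~\ref{lem-maj} with $k$ caps. Only Lemma~\ref{lem-pstar} needs to be checked. Let $C^+$ be obtained by increasing every radius by $2\zeta'\leq\epsilon R^*/(2kd)$. Since $v$ is convex,
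\[
\vol(C^+)\leq\vol(C^*)+k\big(v(R^*+2\zeta')-v(R^*)\big)\leq(1+\epsilon)\vol(C^*).
\]
In each cell, every ball defines a cap as before, and we apply Lemma~\ref{lem-maj} to the union of these caps. This proves Lemma~\ref{lem-pstar} with $C^+$ in place of $B^+$. The proof of Theorem~\ref{the-one} is then unchanged.
\qed\end{proof}

\textbf{Appendix.} Section~\ref{sec-lower} contains the lower bound on the dependence on $\gamma$.

\section{The Lower Bound for the Dependence on $\gamma$}
\label{sec-lower}

A {\em statistical query} algorithm with tolerance $\xi$ does not see samples. It submits measurable functions $\varphi:\mathbb{R}^d\to[-1,1]$, and receives for each an arbitrary number within $\xi$ of $\E_\D[\varphi]$. We adapt the hard distributions for list-decodable mean estimation from~\cite{dks18}, and use the counting argument of~\cite{fgrvx}.

\begin{theorem}
\label{the-lower}
Fix $\delta\in(0,1)$ and an integer $m\geq1$. There is $c>0$ such that, for every sufficiently small $\gamma$ and all sufficiently large $d$, any statistical query algorithm with tolerance $d^{-m/8}$ and volume ratio $\exp(c\gamma^{-2/m})$ makes $2^{\Omega(\sqrt d)}$ queries.
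\end{theorem}

In particular, if the number of queries and the inverse tolerance are bounded by a fixed polynomial in $d$ and $1/\gamma$, then the volume ratio is at least $\exp(\gamma^{-\Omega(1)})$.

\begin{proof}
\textbf{The distributions.} Let $G$ be the standard normal density, $\alpha=4\gamma/(1-\delta)$, and $a=c_1\alpha^{-1/m}$. The Gram matrix of the monomials on $[-1,1]$ is invertible. So there is a unique polynomial $\pi$ of degree at most $m$ for which
\[
A(t)=(1-\alpha)G(t)+\alpha G(t-a)+\pi(t)\one_{[-1,1]}(t)
\]
has the same moments of orders $0,\ldots,m$ as $G$. When $a\geq1$, the moments to be corrected are $O_m(\alpha a^m)=O_m(c_1^m)$. Choose $c_1=c_1(m)$ so that $|\pi|\leq0.1$ on $[-1,1]$. For small $\gamma$, $A$ is then a density with $A(t)\geq\alpha G(t-a)$. The quantity $\chi=\int(A/G-1)^2G$ is finite and does not depend on $d$.

Let $Q_0$ be the standard Gaussian on $\mathbb{R}^d$. For a unit vector $u$, let $Q_u$ have law $A$ along $u$ and be an independent standard Gaussian on $u^\perp$. By~\cite[Lemma 3.4]{dks17},
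\begin{equation}
\Big|\E_{Q_0}\Big[\Big(\frac{dQ_u}{dQ_0}-1\Big)\Big(\frac{dQ_{u'}}{dQ_0}-1\Big)\Big]\Big|\leq|\langle u,u'\rangle|^{m+1}\chi. \label{for-corr}
\end{equation}
Define $\D_u$ as follows. With probability $\delta-\gamma$, output the origin. Otherwise draw $g\sim Q_u$ and output $r\,g/\|g\|$, where $r$ is the norm of an independent uniform point of $\mathbb{B}(0,\sqrt d)$. Define $\D_0$ in the same way from $Q_0$. Apart from its atom, $\D_0$ is uniform on $\mathbb{B}(0,\sqrt d)$.

\textbf{A correct output distinguishes them.} Let $b=a/2$ and $B_u=\mathbb{B}(bu,\sqrt{d-b^2})$. For large $d$, this ball contains the origin and every $x$ with $\|x\|^2\leq d$ and $\langle x,u\rangle\geq b$. As $d\to\infty$, the ratio $r/\|g\|$ tends to $1$ in probability, and $A$ gives $[b,\infty)$ probability greater than $\alpha/2$. So for large $d$,
\[
\D_u(B_u)\geq\delta-\gamma+(1-\delta)\alpha/2=\delta+\gamma,\qquad\vol(B_u)\leq e^{-b^2/2}v(\sqrt d).
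\]
Define $c$ by $c\gamma^{-2/m}=b^2/4$; it depends only on $\delta$ and $m$. A correct output $S$ for $\D_u$ has $\D_u(S)\geq\delta$. On the other hand, $\D_0(S)\leq\delta-\gamma+e^{-b^2/4}\leq\delta-\gamma/2$ for small $\gamma$.

\textbf{Few queries do not.} Let $\xi=d^{-m/8}$, which is less than $\gamma/2$ for large $d$. A random choice gives a set $\mathcal{U}$ of $2^{\Omega(\sqrt d)}$ unit vectors whose pairwise inner products are at most $d^{-1/4}$ in absolute value. Say that a query $\varphi$ {\em detects} $u$ if $|\E_{\D_u}[\varphi]-\E_{\D_0}[\varphi]|>\xi$. Averaging over $r$ turns $\varphi$ into a $[-1,1]$-valued function of $g$, with a gap at least as large between $Q_u$ and $Q_0$.

Suppose that $\varphi$ detects $K$ vectors of $\mathcal{U}$ with the same sign of the gap. By the Cauchy--Schwarz inequality and (\ref{for-corr}),
\[
K^2\xi^2\leq K\chi+K^2d^{-(m+1)/4}\chi.
\]
For large $d$ this implies $K\leq2\chi/\xi^2$. So each query detects at most $4\chi d^{m/4}$ vectors.

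Draw $u$ uniformly from $\mathcal{U}$. Answer each query with its expectation under $\D_0$ whenever this is allowed for $\D_u$. For fixed random bits, consider the run in which all answers come from $\D_0$, and count the indicator of its output as one more query. If none of these queries detects $u$, the algorithm follows this run on $\D_u$, and its output is incorrect. With $J$ queries, the success probability is therefore at most $4(J+1)\chi d^{m/4}/|\mathcal{U}|$. Hence $J=2^{\Omega(\sqrt d)}$.
\qed\end{proof}

\end{document}
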